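\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\one{{\mathbf 1}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomials with several dominant roots]{Sharp bounds for the number of integer polynomials with several dominant roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the order of magnitude of the number of monic integer polynomials of degree $n$ and height at most $H$ with exactly $k\ge3$ roots of maximal modulus, for all but finitely many pairs $(n,k)$. Every degree is covered when $k$ is odd or $k=4$, and also when one counts polynomials with at least three, or at least four, such roots. For fixed $k$ the exponent of $H$ is $n-\sqrt{2kn}+O(1)$. It was previously known to lie between $n/2+O(1)$ and $n+O(1)$.
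\end{abstract}

\maketitle

\section{Introduction}

Consider a linear recurrence sequence with characteristic polynomial
$$
f(X)=X^n+a_1X^{n-1}+\dots+a_n\in\Z[X].
$$
Its behaviour for large indices is governed by the roots of $f$ of maximal modulus, which are called \emph{dominant}. The more of them there are, the harder the sequence is to study. For example, the classical effective results on its zeros, due to Mignotte, Shorey and Tijdeman \cite{MST} and to Vereshchagin \cite{Ver}, apply when there are at most three distinct dominant roots. This raises the question of how often a polynomial has a prescribed number of dominant roots.

The \emph{height} $H(f)$ is the maximum of the absolute values of the coefficients of $f$. Let $D_n(k,H)$ be the number of monic integer polynomials of degree $n$ and height at most $H$ with exactly $k$ dominant roots, counted with multiplicity.

We write $U\ll V$, $V\gg U$ or $U=O(V)$ if $|U|\le cV$ for a constant $c$, and $U\asymp V$ if $U\ll V\ll U$. Unless stated otherwise, such constants depend only on the degrees involved, and on $\eps>0$ where it occurs. We always take $H\ge2$, and we put $x_+=\max(x,0)$.

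Dubickas and Sha proved in \cite{DS-dom} that $D_n(1,H)\sim(2H)^n$, and in \cite{DS-pos} that
\begin{equation}\label{k2}
D_n(2,H)\asymp H^{n-1/2}\qquad(n\ge2).
\end{equation}
For $k\ge3$ they obtained $D_n(k,H)\ll H^{n-1}$ in \cite{DS-pos}. The best bounds known to us are those of their later paper \cite[Theorem 1.1]{DS-sev}:
\begin{align*}
H^{\frac{n+1}2-k+\frac{5k^2-4k+7}{8n}}&\ll D_n(k,H)\ll H^{n-\frac{k+1}2}\qquad(k\text{ odd}),\\
H^{\frac{n+1}2-k+\frac{5k^2-2k+16}{8n}}&\ll D_n(k,H)\ll H^{n-\frac{k-1}2}\qquad(k\text{ even}).
\end{align*}
The true order for $k\ge 3$ was found there only for $n\le4$.

For $n\ge k\ge3$, put
$$
w_k=\begin{cases}
\max\{k,\ (k^2+7)/8\}&\text{if $k$ is odd},\\
\max\{3k/2,\ (k^2+2k+16)/8\}&\text{if $k$ is even},
\end{cases}
$$
and let $\theta=\theta(n,k)$ be the unique real solution of
\begin{equation}\label{theta}
k\theta=w_k+\sum_{i=1}^{n-k}(i-\theta)_+ .
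\end{equation}
Define
$$
E_{n,k}(H)=\begin{cases}
H^{\theta}\log H&\text{if }\theta\in\{1,2,\dots,n-k\},\\
H^{\theta}&\text{otherwise}.
\end{cases}
$$
Our main result is as follows.

\begin{theorem}\label{main}
Let $n\ge k\ge3$. Then
$$
D_n(k,H)\asymp E_{n,k}(H)
$$
in each of the following cases:
\begin{itemize}
\item[(i)] $n\ge150$;
\item[(ii)] $k$ is odd and $(n,k)\ne(6,3)$;
\item[(iii)] $n<3k/2$.
\end{itemize}
Moreover, $D_6(3,H)\asymp H^2$.
\end{theorem}

For fixed $k$ and large $n$, the number $y=n-k-\theta$ satisfies $kn=y^2/2+O_k(y+1)$ by \eqref{theta}. Hence
$$
\theta(n,k)=n-\sqrt{2kn}+O_k(1),
$$
so the truth is far from both of the earlier bounds.

For $k=4$ a second term is needed in small degrees. With it, we can count in every degree the polynomials with more than three dominant roots.

\begin{theorem}\label{four}
For every $n\ge4$, we have
$$
D_n(4,H)\asymp\sum_{k=4}^nD_n(k,H)\asymp E_{n,4}(H)+H^{\lfloor n/2\rfloor-1/2}.
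$$
\end{theorem}

Together, the two theorems also give the order of $\sum_{k\ge3}D_n(k,H)$ for every $n$; the bound in \cite{DS-sev} was $O(H^{n-3/2})$. They do not determine the individual quantities $D_n(k,H)$ for the finitely many pairs with $k\ge6$ even and $3k/2\le n<150$. We return to these in Section~\ref{small}.

To explain where $E_{n,k}(H)$ comes from, let $C_n(k,H)$ count those polynomials in $D_n(k,H)$ for which $\prod(X-\al)$, taken over the $k$ dominant roots $\al$, has integer coefficients.

\begin{theorem}\label{circ}
For all $n\ge k\ge3$, we have $C_n(k,H)\asymp E_{n,k}(H)$.
\end{theorem}

This is the easy part, and its lower bound refines the construction in \cite{DS-sev}. The difficulty is to bound the remaining polynomials, in which a dominant root is conjugate to a non-dominant one. We do so by studying a graph on the roots that records the relations $\al\bar\al=\al'\bar\al'$ and their Galois conjugates. This also gives information on the number $I_n(k,H)$ of irreducible polynomials counted by $D_n(k,H)$.

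\begin{theorem}\label{irr}
\begin{itemize}
\item[(i)] If $n/2<k<n$ and $k\ne2n/3$, then $I_n(k,H)=0$.
\item[(ii)] If $k<n$, then $I_n(k,H)\ll H^{4n/(k+2)+k/2}$.
\item[(iii)] If $n\ge4$ is even, then
$$
I_n(4,H)\asymp H^{(n-1)/2},\qquad I_n(n,H)\asymp H^{w_n/n}.
$$
\end{itemize}
\end{theorem}

For odd $k$ the size of $I_n(k,H)$ was determined in \cite[Theorem 1.2]{DS-sev}, while for even $k$ the general upper bound there is $H^{n-(k-1)/2}$. The ratio $2/3$ in (i) is attained by $X^{3t}+2X^t+2$. A family related to cubic numbers also appears in the classification by Dubickas and Smyth \cite{DSm} of conjugate sets of norm $\pm1$ lying on two circles.

Section~\ref{pre} collects the counting tools, and Theorem~\ref{circ} is proved in Section~\ref{seccirc}. We study the graph in Section~\ref{graph} and derive upper bounds from it in Section~\ref{upper}. The remaining proofs are completed in Sections~\ref{secfour} and \ref{secmain}. Section~\ref{small} discusses small degrees.

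\section{Preliminaries}\label{pre}

Polynomials are monic with integer coefficients unless indicated otherwise. We regard $\overline\Q$ as a subfield of $\C$ and put $G=\mathrm{Gal}(\overline\Q/\Q)$. The \emph{house} $r(f)$ is the largest modulus of a root of $f$, with $r(1)=0$. The \emph{Mahler measure} is $M(f)=\prod\max(1,|\al|)$, the product being over all roots. It is multiplicative, and $M(f)\asymp H(f)$. The letter $M$ alone denotes a parameter with $M\ge1$.

If $f=X^d+a_1X^{d-1}+\dots+a_d$ has at least $k$ dominant roots, then
\begin{equation}\label{coef}
r(f)^k\le M(f),\qquad |a_i|\ll\min\{r(f)^i,M(f)\}.
\end{equation}
As observed in \cite{DS-sev}, the number of such $f$ with $M(f)\le M$ is therefore
\begin{equation}\label{trivial}
\ll M^{d-(k-1)/2}.
\end{equation}

Call a polynomial \emph{pure} if all its irreducible factors have the same house $r\ge1$. Every $f\ne X^n$ can be written uniquely as
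$$
f=Fh,\qquad F\text{ pure},\quad r(h)<r(F).
$$
We call $F$ the \emph{pure part} of $f$. A pure polynomial is \emph{circular} if all its roots are dominant. Apart from $X^n$, the quantity $C_n(k,H)$ counts the polynomials with a circular pure part of degree $k$.

Suppose that one irreducible factor of a pure polynomial $F$ is circular. Then a power of $r$ is an integer. For any dominant root $\al$ of $F$ and any $\sigma\in G$ we get $|\sigma\al|\,|\sigma\bar\al|=|\sigma(r^2)|=r^2$, so $\sigma\al$ is dominant. Thus \emph{every irreducible factor of a non-circular pure polynomial is non-circular.}

The first lemma is due to Ferguson \cite{Fer}, who extended a theorem of Boyd \cite{Boyd}.

\begin{lemma}\label{Ferguson}
Suppose that an irreducible polynomial $f$ has exactly $t$ roots on a circle $|z|=c>0$, and that one of them is real. Then $f(X)=Q(X^t)$ with $Q\in\Z[X]$.
\end{lemma}

A polynomial is \emph{non-degenerate} if no quotient of two distinct roots is a root of unity. The following reduction to that case comes from Dubickas and Sha \cite[proof of Proposition 3.1]{DS-deg}.

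\begin{lemma}\label{flat}
Let $f\ne X$ be irreducible of degree $d$, with $k$ dominant roots. The classes of its roots modulo roots of unity have a common size $\ell$. The polynomial $f^\flat$ whose roots are the products over these classes is irreducible and non-degenerate. It has degree $d/\ell$, house $r(f)^\ell$, Mahler measure $M(f)$ and $k/\ell$ dominant roots. Only $O(1)$ polynomials $f$ give the same $f^\flat$.
\end{lemma}

\begin{proof}
The group $G$ permutes the classes transitively. The product over the class of $\al$ is $\eta\al^\ell$, where $\eta$ is a root of unity of degree at most $d!$. All the assertions follow from these two facts.
\end{proof}

The next two lemmas are standard. Their implied constants may also depend on the set $W$.

\begin{lemma}\label{variety}
Let $W\subset\C^d$ be Zariski locally closed, and let $b,c_1,\dots,c_d\ge0$. Suppose that, for every irreducible closed $Z\subset W$, the field $\C(Z)$ has a transcendence basis consisting of coordinates $a_i$, $i\in I$, with $\sum_{i\in I}c_i\le b$. Then $W$ has $O(M^b)$ integer points with $|a_i|\ll M^{c_i}$ for all $i$. In particular, it has $O(M^{\dim W})$ integer points with all $|a_i|\ll M$.
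\end{lemma}

\begin{proof}
Outside a proper closed subset of $Z$, the projection to the coordinates in $I$ has fibres of bounded size. Now use induction on $\dim Z$.
\end{proof}

\begin{lemma}\label{fields}
{\rm(i)} Let $K$ be a number field of degree $e$, and let $B_\sigma\ge1$ for each embedding $\sigma:K\to\C$. Then $K$ contains $O(\prod B_\sigma)$ algebraic integers $a$ with $|\sigma a|\le B_\sigma$ for all $\sigma$, uniformly in $K$.

{\rm(ii)} Let $W$ be an affine variety over $\Q$ of dimension $\delta\ge1$. There are $O(M^{e+\delta-1+\eps})$ points $(a_i)\in W$ whose coordinates are algebraic integers in some field $K$ of degree $e$ and satisfy $\prod_{\sigma:K\to\C}\max(1,\max_i|\sigma a_i|)\ll M$.
\end{lemma}

\begin{proof}
(i) We may assume that $B_\sigma=B_{\bar\sigma}$. The integers in question lie in a box in $K\otimes\R\cong\R^e$ with sides $2B_\sigma$. Cut each side into $\lceil4(\prod B_\sigma)^{1/e}\rceil$ equal parts. The difference of two integers in the same cell has norm less than $1$ in absolute value, so it is zero.

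(ii) Noether normalization by integral linear forms reduces us to $W=\C^\delta$. Replace $K$ by the field generated by the coordinates. After one of $O(1)$ substitutions $a_1\mapsto a_1+\sum_{i>1}c_ia_i$ with $c_i\in\Z$, the number $a_1$ generates $K$. Its minimal polynomial has Mahler measure $O(M)$, which leaves $O(M^e)$ choices. By (i) and a dyadic subdivision, each other coordinate then has $O(M^{1+\eps})$ choices.
\end{proof}

Finally, we account for the cofactor $h$. For real $w>0$ and an integer $m\ge0$, put
$$
S_k(w,m)=\sum_RR^w\prod_{i=1}^m\min(R^i,H/R^k),
$$
where $R$ runs over $1,2,4,\dots$ with $R^k\le H$.

\begin{lemma}\label{sum}
{\rm(i)} Let $\vartheta$ be the solution of $k\vartheta=w+\sum_{i=1}^m(i-\vartheta)_+$. Then $S_k(w,m)\asymp H^\vartheta\log H$ if $\vartheta\in\{1,\dots,m\}$, and $S_k(w,m)\asymp H^\vartheta$ otherwise. In particular, $S_k(w_k,n-k)\asymp E_{n,k}(H)$.

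{\rm(ii)} Let $\mathcal F$ be a set of pure polynomials of degree $d$ with at least $k$ dominant roots. Suppose that, for every $M$, only $O(M^b)$ of them have Mahler measure at most $M$, where $b>0$. Then $O(S_k(kb,n-d))$ polynomials of degree $n$ and height at most $H$ have their pure part in $\mathcal F$.
\end{lemma}

\begin{proof}
(i) The term with $R=H^x$ equals $H^{\varphi(x)}$, where
$$
\varphi(x)=wx+\sum_{i=1}^m\min(ix,1-kx),\qquad0\le x\le1/k.
$$
Put $x_j=1/(k+j)$ for $0\le j\le m$. The function $\varphi$ is linear and increasing on $[0,x_m]$, and linear between consecutive points $x_j$. Since $\sum_{i=1}^m\min(i,j)=\sum_{i=m-j+1}^mi$, we have
$$
(k+j)(\varphi(x_j)-\vartheta)=\sum_{i=m-j+1}^m(i-\vartheta)-\sum_{i=1}^m(i-\vartheta)_+\le0.
$$
Equality holds for two consecutive $j$ if $\vartheta\in\{1,\dots,m\}$, and for exactly one $j$ otherwise. Summing geometric progressions gives the claim.

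(ii) If $R^k\le M(F)<(2R)^k$, then $F$ has $O(R^{kb})$ choices, while $r(h)<2R$ and $M(h)\ll H/R^k$. Count the coefficients of $h$ by \eqref{coef}. By (i), replacing $H$ by a constant multiple does not change the order of the sum.
\end{proof}

The factors $\min(R^i,H/R^k)$ are at least $1$ and non-decreasing in $i$. So if $w(m)$ is an affine function of $m$, the logarithm of each term of $S_k(w(m),m)$ is convex in $m$. Hence
\begin{equation}\label{convex}
S_k(w(m),m)\le S_k(w(m_0),m_0)+S_k(w(m_1),m_1)
\end{equation}
for $m_0\le m\le m_1$.

\section{Sharp bounds for $C_n(k,H)$}\label{seccirc}

Conjugate algebraic integers on a circle were studied by Robinson \cite{Rob}, and polynomials with all roots on $|z|=\sqrt q$ were counted by DiPippo and Howe \cite{DH}. We need only the following estimate, which we prove directly.

\begin{proposition}\label{circle}
For $k\ge3$ and each integer $R\ge1$, the number of circular polynomials of degree $k$ with house in $[R,2R)$ is $\asymp R^{w_k}$.
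\end{proposition}

\begin{proof}
Let $F$ be circular with house $r$, and put $\rho=r^2$. Its multiset of roots is invariant under $\al\mapsto\rho/\al=\bar\al$. It is therefore invariant under $\al\mapsto\sigma(\rho)/\al$, and hence under multiplication by $\sigma(\rho)/\rho$, for every $\sigma\in G$. Let $t$ be the order of the finite group of all scalars that preserve this multiset. Then $F(X)=Q(X^t)$, and $q=\rho^t$ is an integer.

Write $Q=X^e+a_1X^{e-1}+\dots+a_e$, where $e=k/t$. Its roots lie on $|z|=\sqrt q$, so $a_e=\pm q^{e/2}$ and $a_{e-i}q^i=a_ea_i$. Thus $Q$ is determined by $q\ll R^{2t}$, a sign, and the coefficients $a_i\ll R^{ti}$ with $i\le e/2$. If $e$ is odd, then $q$ is a square. This leaves $O(R^{kc(e)})$ choices, where
$$
c(e)=\frac{e^2+2e+16}{8e}\quad(e\text{ even}),\qquad c(e)=\frac{e^2+7}{8e}\quad(e\text{ odd}).
$$
Both expressions are convex in $e$, and the first exceeds the second. Since $c(1)=1$ and $c(2)=3/2$, we get $kc(e)\le w_k$ for every $e\mid k$.

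For the lower bound, the binomials $X^k-a$ give $\gg R^k$ polynomials. For even $k$, the trinomials $X^k+aX^{k/2}+q$ with $a^2<4q$ give $\gg R^{3k/2}$. Finally, put $g=\lfloor k/2\rfloor$ and consider
$$
X^{2g}+q^g+\sum_{j=1}^ga_j(X^{2g-j}+q^{g-j}X^j),\qquad|a_j|\le\frac{q^{j/2}}{2g},
$$
with $R^2\le q<4R^2$. At the point $X$ of modulus $\sqrt q$ and argument $\phi$, this equals
$$
2X^gq^{g/2}\Big(\cos g\phi+\sum_{j=1}^ga_jq^{-j/2}\cos(g-j)\phi\Big).
$$
The bracket changes sign $2g$ times around the circle, so all roots lie on $|z|=\sqrt q$. For odd $k$, take $q$ to be a square and multiply by $X-\sqrt q$. In both cases we obtain $\gg R^{kc(k)}$ polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{circ}]
A circular polynomial $F$ of degree $k$ has $M(F)=r(F)^k$. So the upper bound follows from Proposition~\ref{circle} and Lemma~\ref{sum}.

For the lower bound we may assume that $H$ is large, since $(X^k-1)X^{n-k}$ is always counted. Fix a small $c>0$, and let $R$ be a power of $2$ with $R^k\le cH$. Multiply any $F$ counted in Proposition~\ref{circle} by any
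$$
h=X^{n-k}+b_1X^{n-k-1}+\dots+b_{n-k},\qquad|b_i|\le\min\{(R/2)^i,cH/R^k\}.
$$
Then $r(h)<R$, because $\sum2^{-i}<1$, and $H(Fh)\le H$ if $c$ is small enough. The products are distinct, and by Lemma~\ref{sum}(i) their number is $\gg E_{n,k}(H)$.
\end{proof}

\section{The dominant roots of an irreducible polynomial}\label{graph}

In this section $f$ is irreducible and non-degenerate of degree $d$, and it has $k$ dominant roots, where $2\le k<d$. By Lemma~\ref{Ferguson}, no dominant root is real, so $k=2g$ is even.

Let $\Omega$ be the set of roots and $A$ the set of dominant roots. Put $\rho=r(f)^2$, and let $s$ be the degree of this algebraic integer. For each conjugate $\tau$ of $\rho$, define
$$
A_\tau=\{x\in\Omega:\tau/x\in\Omega\}.
$$
Then $A_\rho=A$ and $\sigma A_\tau=A_{\sigma\tau}$ for $\sigma\in G$. Hence each $A_\tau$ splits into $g$ pairs $\{x,\tau/x\}$, which we call the \emph{edges with label $\tau$}. Together they form a graph $\Gamma$ on $\Omega$, on whose vertices $G$ acts transitively. Each root lies in the same number $\mu$ of sets $A_\tau$. So $\Gamma$ is $\mu$-regular, and
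\begin{equation}\label{mus}
\mu d=ks.
\end{equation}

\begin{lemma}\label{structure}
{\rm(i)} Every conjugate $\tau\ne\rho$ of $\rho$ satisfies $|\tau|<\rho$.

{\rm(ii)} If $\tau\ne\tau'$, then $A_{\tau'}$ contains no edge with label $\tau$. In particular, $|A_\tau\cap A_{\tau'}|\le g$.

{\rm(iii)} Either $k\le d/2$, or $k=2d/3$ and $s=3$.
\end{lemma}

\begin{proof}
(i) As $\tau$ is a product of two roots, $|\tau|\le\rho$. Suppose that equality holds. Lemma~\ref{Ferguson}, applied to the minimal polynomial of $\rho$, gives $\tau=\zeta\rho$ with a root of unity $\zeta$. Any $x\in A_\tau$ is dominant, so both $\bar x$ and $\tau/x=\zeta\bar x$ are roots. Thus $\zeta=1$.

(ii) By the Galois action we may assume that $\tau'=\rho$. The label of an edge contained in $A$ has modulus $\rho$, so (i) applies.

(iii) If $\mu=1$, then $d/k=s$ is an integer greater than $1$. Let $\mu\ge2$. By (ii),
$$
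k(\mu-1)=\sum_{\tau\ne\rho}|A\cap A_\tau|\le(s-1)g,
$$
so $s\ge2\mu-1$. If $s\ge2\mu$, then $k\le d/2$ by \eqref{mus}.

Assume that $s=2\mu-1$. Then any two of the sets $A_\tau$ meet in exactly $g$ points. Fix $\tau\ne\rho$. The set $A\cap A_\tau$ contains one root from each complex conjugate pair in $A$, so $A\cap A_{\bar\tau}$ is its complement in $A$. Hence the pairwise intersections of $A,A_\tau,A_{\bar\tau}$ are disjoint, and each of these three sets is the union of two of the intersections. Let $U=A\cup A_\tau\cup A_{\bar\tau}$. Every point of $U$ lies in exactly two of the three sets, and any two points of $U$ lie together in one of them.

A fourth set $A_{\tau'}$ would meet $U$ in $3g/2>g$ points. So $U$ would contain an edge with label $\tau'$, contrary to (ii). Therefore $s=3$, $\mu=2$ and $k=2d/3$.
\end{proof}

Number the roots and the labels. There are only $O(1)$ possibilities for the resulting labelled graph, and when counting polynomials we may fix one of them.

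Let $Y\subset(\C^*)^\Omega$ be the algebraic group defined by the equations $z_xz_y=z_{x'}z_{y'}$, where $\{x,y\}$ and $\{x',y'\}$ are edges with the same label. The vector of roots of $f$ lies in $Y$. Let $\Lambda\subset\Q^\Omega$ be the span of the corresponding vectors $\one_x+\one_y-\one_{x'}-\one_{y'}$, where $\one$ denotes an indicator function. Put
$$
\delta=\dim Y=d-\dim\Lambda.
$$

\begin{lemma}\label{rank}
We have $\displaystyle\delta\le\frac{d(\mu+g)}{g(\mu+1)}$.
\end{lemma}

\begin{proof}
We may assume that $g\ge2$. Put $c=1-1/g$. For $x\in A_\tau$, the vector
$$
v_{x,\tau}=\one_x+\one_{\tau/x}-\frac1g\one_{A_\tau}
$$
lies in $\Lambda$, and $\|v_{x,\tau}\|^2=2c$. Suppose that also $x\in A_{\tau'}$ with $\tau'\ne\tau$. By Lemma~\ref{structure}(ii), neither $\tau/x$ nor $\tau'/x$ lies in $A_\tau\cap A_{\tau'}$, so
\begin{equation}\label{inner}
\langle v_{x,\tau},v_{x,\tau'}\rangle=c^2+\frac{|A_\tau\cap A_{\tau'}|-1}{g^2}\le c.
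\end{equation}
Let $v_x$ be the sum of the $\mu$ vectors $v_{x,\tau}$. Then $\langle v_x,\one_x\rangle=c\mu$ and $\|v_x\|^2\le c\mu(\mu+1)$. If $\pi$ is the orthogonal projection onto $\Lambda\otimes\R$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
d-\delta=\sum_{x\in\Omega}\|\pi\one_x\|^2\ge\sum_{x\in\Omega}\frac{c^2\mu^2}{\|v_x\|^2}.
\end{equation}
The right-hand side is at least $dc\mu/(\mu+1)$, which proves the lemma.
\end{proof}

For $g=2$ we need more. Call the connected components of the hypergraph formed by the sets $A_\tau$ \emph{blocks}. They partition $\Omega$ and are permuted transitively by $G$. So they have a common size $d_0$, and $Y$ is a product of groups, one for each block, of a common dimension $\delta_0$.

\begin{lemma}\label{blocks}
If $g=2$ and $\mu\ge2$, then $d_0\ge6$ and $\delta_0\le d_0/2+1$.
\end{lemma}

\begin{proof}
A block contains two sets $A_\tau$, and they share at most two points. So $d_0\ge6$. Each set $A_\tau$ contributes one vector to $\Lambda$, with entries $\pm1$ on $A_\tau$.

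Let $\mu=2$. A block contains $d_0/2$ sets, and each root occurs in exactly two of the vectors. In a linear dependence between these vectors, the coefficients of two intersecting sets therefore agree up to sign. By connectedness, the vectors have rank at least $d_0/2-1$, as required.

Let $\mu\ge3$. Join two sets $A_\tau$ if they share two points, and call the resulting connected families \emph{clusters}.

Suppose first that no root belongs to sets from two different clusters. Then the sets in a block form one cluster. Order them so that each set after the first has at most two points outside the union of its predecessors. The first set contributes $3$ to the dimension. A later set contributes at most $1$ if it has two new points, and nothing otherwise. Thus $\delta_0\le3+(d_0-4)/2$.

Now suppose that some root belongs to two clusters. For $x\in A_\tau$, let $p$ be the number of sets that contain $x$ and meet $A_\tau$ in exactly two points. This number does not depend on $(x,\tau)$. Indeed, we may take $\tau=\rho$. If $|A\cap A_{\tau'}|=2$, then $x$ lies in exactly one of $A_{\tau'}$ and $A_{\bar\tau'}$, so $p$ is half the number of such $\tau'$.

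A root in two clusters lies in at least $2(p+1)$ sets. Together with $\mu\ge3$, this gives $\mu\ge p+3$. By the equality in \eqref{inner},
$$
\|v_x\|^2=\mu(\mu+3+p)/4\le\mu^2/2
$$
for every $x$. Now \eqref{trace} gives $\delta\le d/2$, and so $\delta_0\le d_0/2$.
\end{proof}

The map from roots to coefficients is finite. So the image $W$ of $Y$ is a closed subset of $\{a_d\ne0\}$ of dimension $\delta$. By Lemma~\ref{variety}, there are $O(M^\delta)$ polynomials $f$ with a given labelled graph and $M(f)\le M$. This can be improved.

\begin{lemma}\label{weighted}
If $g\ge2$, then $O(M^{\delta-3/2})$ polynomials $f$ with $M(f)\le M$ have a given labelled graph.
\end{lemma}

\begin{proof}
We first show that any three vectors $\one_x$ are linearly independent in $V=\Q^\Omega/\Lambda$; compare Smyth's lemma in \cite{Smyth} on the relation $\al^2=\al'\al''$. Tensor the multiplicative group generated by $\Omega$ with $\R$, and give this space a $G$-invariant Euclidean norm. Since $f$ is irreducible and non-degenerate, its roots become distinct points on a sphere. A non-zero vector of $\Lambda$ has coordinate sum zero, so it gives an affine dependence between these points. But three distinct points on a sphere are affinely independent.

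By \eqref{coef}, it suffices to check the hypothesis of Lemma~\ref{variety} with $c_i=\min(i/4,1)$ and $b=\delta-3/2$. Let $Z\subset W$ be irreducible and closed of dimension $j$. The case $j\le\delta-2$ is trivial, so let $j\ge\delta-1$.

The set $Z$ is the image of an irreducible $Z'\subset Y$ of dimension $j$. Choose $j$ coordinates $z_x$ that are algebraically independent on $Z'$. Assign to them negative real values that are linearly independent over $\Q$, and extend the resulting monomial valuation to a real valuation $\nu$ of $\C(Z')$, trivial on $\C$. Then $\one_x\mapsto\nu(z_x)$ defines a $\Q$-linear map $V\to\R$ whose kernel has dimension at most $\delta-j$.

If $j=\delta$, the values $\nu(z_x)$ are distinct, and any three are linearly independent over $\Q$. Moreover, $\nu(a_i)$ is the sum of the $i$ smallest of them. So $\nu(a_1),\nu(a_2),\nu(a_3)$ are linearly independent over $\Q$, and $a_1,a_2,a_3$ are algebraically independent on $Z$. Completing them to a transcendence basis gives $\sum c_i=3/2+(\delta-3)$.

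If $j=\delta-1$, the least value of $\nu(z_x)$ is negative and is attained $i\le2$ times. Then $\nu(a_i)<0$, so $a_i$ is not constant on $Z$. Completing it to a transcendence basis gives $\sum c_i\le1/2+(\delta-2)$.
\end{proof}

\section{Upper bounds for pure polynomials}\label{upper}

Let $\mathcal P_d(k,M)$ be the set of non-circular pure polynomials $F$ of degree $d$ with exactly $k$ dominant roots and $M(F)\le M$. Applying Lemmas~\ref{flat} and \ref{structure}(iii) to each irreducible factor, we see that
\begin{equation}\label{empty}
\mathcal P_d(k,M)=\varnothing\qquad\text{if }d<3k/2.
\end{equation}
We count first the polynomials with a given house, and then the possible houses. Put
$$
\be(d,k)=\min\Big\{\frac k2,\ \frac{d-k}5+\frac12\Big\}.
$$

\begin{proposition}\label{fixed}
Uniformly in $r$, the set $\mathcal P_d(k,M)$ contains $O(M^{\be(d,k)})$ polynomials with house $r$.
\end{proposition}

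\begin{proof}
We prove this for irreducible polynomials, with an exponent strictly less than $\be(d,k)$. Since $\be$ is non-decreasing in $k$ and in $d-k$, the general case follows by a dyadic subdivision of the Mahler measures of the factors. By Lemma~\ref{flat}, we may also assume that $f$ is non-degenerate. If $k=1$, then $r$ or $-r$ is a root, and there is nothing to prove. So we are in the setting of Section~\ref{graph}, and all the labels are known.

If $\Gamma$ has an odd cycle through $x$, then $x^2$ is the alternating product of the labels along it. This leaves $O(1)$ choices for $f$.

Suppose that $\Gamma$ is bipartite. As it is regular and vertex-transitive, the two sides $C^+,C^-$ of every component $C$ have the same size $u$. Put
$$
y_C^\pm=\prod_{x\in C^\pm}x,\qquad \xi_C=y_C^++y_C^-.
$$
A single number $\xi_C$ determines $f$ up to $O(1)$ choices. Indeed, $(y_C^+y_C^-)^\mu$ is the product of the labels of all edges in $C$, so there are $O(1)$ choices for $y_C^+$. For $x\in C^+$, following paths of even length shows that $y_C^+/x^u$ is a Laurent monomial of bounded degree in the labels. So there are $O(1)$ choices for $x$.

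Let $N$ be the normal subgroup of $G$ that fixes all labels. Its orbits on the set of components have a common size $\ga$ and are permuted transitively by $G$. Since $N$ preserves $A$, all components in an orbit $\mathcal O$ contain the same number $a_{\mathcal O}$ of edges with label $\rho$. Each side of such a component contains exactly $a_{\mathcal O}$ dominant roots. Hence
\begin{equation}\label{orbits}
\sum_{\mathcal O}a_{\mathcal O}=\frac k{2\ga},\qquad\sum_{\mathcal O}(u-a_{\mathcal O})=\frac{d-k}{2\ga}.
\end{equation}
Both sums are positive integers, so $\ga\le\min(k,d-k)/2$.

Put $P_{\mathcal O}=\prod_{C\in\mathcal O}(X-\xi_C)$. Fix one orbit $\mathcal O_1$; it suffices to count the polynomials $P_{\mathcal O_1}$. Their coefficients are algebraic integers in the fixed field $K$ of the stabilizer of $\mathcal O_1$. This is a subfield of the splitting field of $\rho$, so there are $O(1)$ choices for it. The embeddings of $K$ correspond to the orbits $\mathcal O$, and they send $P_{\mathcal O_1}$ to $P_{\mathcal O}$.

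Let $T_{\mathcal O}$ be the product of $\max(1,|x|)$ over the non-dominant roots in the components of $\mathcal O$. Then $\prod T_{\mathcal O}\le M/r^k$. At the cost of a factor $O(M^\eps)$, we may fix each $T_{\mathcal O}$ up to a factor $2$. The coefficient of $X^{\ga-i}$ in $P_{\mathcal O}$ is
$$
\ll r^{ia_{\mathcal O}}\min\{T_{\mathcal O},\,r^{i(u-a_{\mathcal O})}\}.
$$
Write $\lambda=i/\ga$. By Lemma~\ref{fields}(i) and \eqref{orbits}, the number of choices for this coefficient of $P_{\mathcal O_1}$ is
$$
\ll\min\{Mr^{-k+k\lambda/2},\,r^{d\lambda/2}\}\le M^{\psi(\lambda)},\qquad\psi(\lambda)=\frac{d\lambda}{2k+(d-k)\lambda}.
$$

It remains to show that $\sum_{i=1}^\ga\psi(i/\ga)<\be(d,k)$. Since $\psi<1$ on $[0,1]$, the sum is less than $\ga\le k/2$. Since $\psi$ is concave and $\psi(0)=0$, pairing $i$ with $\ga-i$ also gives
$$
\sum_{i=1}^\ga\psi(i/\ga)\le\ga\psi(1/2)+\frac{\psi(1)}2<\frac{\ga d}{d+3k}+\frac12.
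$$
If $d\le2k$, then $\ga d/(d+3k)\le2\ga/5\le(d-k)/5$. If $d\ge2k$, then $\ga d/(d+3k)\le d/10\le(d-k)/5$.
\end{proof}

\begin{proposition}\label{houses}
The polynomials in $\mathcal P_d(k,M)$ have $O(M^{4d/(k+2)})$ distinct houses. Consequently,
\begin{equation}\label{general}
|\mathcal P_d(k,M)|\ll M^{4d/(k+2)+\be(d,k)}.
\end{equation}
\end{proposition}

\begin{proof}
First let $f$ be as in Section~\ref{graph}. Since $\tau^g=\prod_{x\in A_\tau}x$, we have
$$
\prod_\tau\max(1,|\tau|)\le M(f)^{\mu/g}.
$$
The minimal polynomial of $\rho$ has degree $s$, and its coefficient vector lies in the image of $Y$ under a fixed morphism. By Lemma~\ref{variety}, the number of houses is therefore
\begin{equation}\label{rho}
\ll M^{(\mu/g)\min(s,\delta)}.
\end{equation}
It is also $O(M^\delta)$. The upper bound for $\delta$ in Lemma~\ref{rank} is non-increasing in $\mu$, while its product with $\mu/g$ is increasing. At $\mu=g$ both equal $2d/(g+1)=4d/(k+2)$. This proves the claim for such $f$.

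For $k=1$ the claim follows from \eqref{trivial}. Lemma~\ref{flat} extends it to all irreducible polynomials, because replacing $(d,k)$ by $(d/\ell,k/\ell)$ does not increase the exponent.

Finally, let $F=\prod f_j$ with $f_j$ irreducible, of degree $d_j$ and with $k_j$ dominant roots. Put $b=4d/(k+2)$ and $b_j=4d_j/(k_j+2)$. Then $\sum1/b_j\ge1/b$, so $M(f_j)\le M^{b/b_j}$ for some $j$. This leaves $O(M^b)$ choices for $r(F)=r(f_j)$.
\end{proof}

\section{Proofs of Theorems~\ref{four} and \ref{irr}}\label{secfour}

\begin{proposition}\label{purefour}
The number of pure polynomials $F$ of degree $d$ with at least four dominant roots and $M(F)\le M$ is $O(M^{\lfloor d/2\rfloor-1/2})$.
\end{proposition}

\begin{proof}
For circular $F$, use Proposition~\ref{circle} and the inequality $w_d/d\le\lfloor d/2\rfloor-1/2$, valid for $d\ge4$. So let $F\in\mathcal P_d(k,M)$ with $k\ge4$. Then $d\ge6$ by \eqref{empty}. Note that any exponent at most $d/2-1$ is sufficient.

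Suppose that $F=F_1F_2$ is reducible, where $F_j$ has degree $d_j\ge1$ and $k_j$ dominant roots. Put $b_j=d_j-(k_j-1)/2$, so that $b_1+b_2\le d-1$. For some $j$ we have $M(F_j)^{b_j}\le M^{b_1b_2/(b_1+b_2)}$. By \eqref{trivial}, there are thus $O(M^{(d-1)/4})$ houses. Since $d_j-k_j\le d-k-1\le d-5$, Proposition~\ref{fixed} gives $O(M^{d/5-1/2+\eps})$ pairs $(F_1,F_2)$ for each house. This suffices, as $9d/20-3/4<d/2-1$.

Suppose that $F$ is irreducible and degenerate. Apply \eqref{trivial} to $F^\flat$. If $\ell=2$, then $d$ is even and $F^\flat$ has at least two dominant roots, which gives the exponent $d/2-1/2$. If $\ell\ge3$, the exponent is at most $d/3\le d/2-1$.

We are left with the setting of Section~\ref{graph}, with $g\ge2$. By \eqref{mus}, \eqref{rho} and Proposition~\ref{fixed}, we may use the exponent
$$
\frac{\mu^2d}{2g^2}+\frac{d-2g}5+\frac12.
$$
It is at most $13d/40-3/10$ if $\mu=1$, and at most $19d/45-7/10$ if $\mu=2$ and $g\ge3$. Both are less than $d/2-1$. If $\mu\ge3$ and $g\ge3$, then $\delta\le d/2$ by Lemma~\ref{rank}, and Lemma~\ref{weighted} suffices.

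Finally, let $g=2$ and $\mu\ge2$, and let $e=d/d_0$ be the number of blocks. If $e=1$, then $\delta\le\lfloor d/2\rfloor+1$ by Lemma~\ref{blocks}, and Lemma~\ref{weighted} again suffices.

If $e\ge2$, choose a block $B$. The polynomial $\prod_{x\in B}(X-x)$ determines $F$. Its coefficients are algebraic integers in a field of degree $e$, and they lie on a fixed variety over $\Q$ of dimension $\delta_0$. The product of the Mahler measures of its $e$ conjugates is $M(F)$. By Lemmas~\ref{fields}(ii) and \ref{blocks}, there are $O(M^{e+\lfloor d_0/2\rfloor+\eps})$ such polynomials. Since $\lfloor d_0/2\rfloor\ge3$, we have
$$
e+\lfloor d_0/2\rfloor\le e\lfloor d_0/2\rfloor-1\le\lfloor d/2\rfloor-1.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Put $e=\lfloor n/2\rfloor$. The sum $S_4(w,m)$ is non-decreasing in $m$. So Proposition~\ref{purefour}, Lemma~\ref{sum}(ii) and \eqref{convex} give
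\begin{align*}
\sum_{k=4}^nD_n(k,H)&\ll\sum_{j=2}^eS_4(4j-2,n-2j)\\
&\ll S_4(6,n-4)+S_4(4e-2,n-2e).
\end{align*}
Since $w_4=6$ and $n-2e\le1$, Lemma~\ref{sum}(i) shows that the last two terms have orders $E_{n,4}(H)$ and $H^{e-1/2}$.

Conversely, $D_n(4,H)\gg E_{n,4}(H)$ by Theorem~\ref{circ}. By \eqref{k2}, the polynomials $X^{n-2e}Q(X^2)$, where $Q$ has degree $e$ and exactly two dominant roots, give $D_n(4,H)\gg H^{e-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irr}]
Part (i) follows from Lemmas~\ref{flat} and \ref{structure}(iii), and part (ii) from \eqref{general}. The upper bounds in (iii) follow from Propositions~\ref{purefour} and \ref{circle}.

Let $n=2e$. By \eqref{k2}, there are $\gg H^{e-1/2}$ polynomials $Q$ of degree $e$ and height at most $H$ with exactly two dominant roots. Only $O(H^{e-1}\log H)$ of them are reducible \cite{vdW}. By \eqref{coef}, only $O(H^{e-1})$ of them have $|Q(0)|$ equal to a square. For the others, a root of $Q$ is not a square in the field it generates, so $Q(X^2)$ is irreducible. This gives the lower bound for $I_n(4,H)$.

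The bound $I_n(n,H)\gg H^{n/8+1/4+2/n}$ is part of \cite[Theorem 1.2]{DS-sev}. The Eisenstein polynomials $X^n+aX^{n/2}+q$, with $a$ even, $q\equiv2\pmod4$ and $a^2<4q$, give $I_n(n,H)\gg H^{3/2}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

By Theorem~\ref{circ}, it remains to bound the polynomials whose pure part is non-circular. Case (iii) follows at once from \eqref{empty}.

Suppose that $|\mathcal P_d(k,M)|\ll M^b$. By Lemma~\ref{sum} and \eqref{theta}, these pure parts contribute $O(H^{\theta(n,k)})$ polynomials of degree $n$ provided that
\begin{equation}\label{crit}
kb-w_k<\sum_{i=0}^{d-k-1}(y_n-i)_+,\qquad y_n=n-k-\theta(n,k).
\end{equation}
For $n=d$ this condition says that $b<\theta(d,k)$. Substituting $\theta(n,k)+1$ into \eqref{theta} with $n+1$ in place of $n$ shows that $\theta(n+1,k)\le\theta(n,k)+1$. So $y_n$ is non-decreasing, and \emph{if $b<\theta(d,k)$, then \eqref{crit} holds for every $n\ge d$.}

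We first treat odd $k$.

\begin{proposition}\label{odd}
Let $k\ge3$ be odd and $d>k$. Then $|\mathcal P_d(k,M)|\ll M^b$ for some $b<\theta(d,k)$, unless $k=3$ and $d\in\{6,9\}$. In those two cases one can take $b=d/3$.
\end{proposition}

\begin{proof}
Write $m=d-k$, $\theta=\theta(d,k)$ and $w=w_k$. Note that $w\ge k$ and $w\ge k/2+k^2/16$. Using $(i-\theta)_+\ge i-\theta$ in \eqref{theta}, either for all $i$ or for the $k$ largest $i$, we get
\begin{align}
d\theta&\ge w+m(m+1)/2,\label{low1}\\
2\theta&\ge m-(k-3)/2\qquad\text{if }m\ge k.\label{low2}
\end{align}
For all real $x,z\ge0$, the inequality $xz/5\le3x^2/10+z^2/30$ gives
\begin{equation}\label{amgm}
(x/5+1/2)(x+z)\le x(x+1)/2+z/2+z^2/30.
\end{equation}
In particular, $\be(d,k)<\theta$ by \eqref{low1}.

Some irreducible factor of $F\in\mathcal P_d(k,M)$ has an odd number $t$ of dominant roots. By Lemma~\ref{Ferguson},
$$
F=Q(X^t)F_2,
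$$
where $Q$ is irreducible of degree $s\ge2$ and has one dominant root, namely $\pm r^t$ with $r=r(F)$. Put
$$
d_2=\deg F_2,\qquad k_2=k-t,\qquad m_2=d_2-k_2,\qquad\be=\be(d_2,k_2).
$$
All four numbers are zero if $F_2=1$. We have $\be<\theta$, and $m_2\ge k_2/2$ by \eqref{empty}. Moreover,
\begin{equation}\label{three}
m_2\ge k_2\quad\text{unless }s=3.
\end{equation}
Indeed, if $m_2<k_2$, then Lemmas~\ref{flat} and \ref{structure} show that some power of $r$ is cubic and exceeds its other conjugates in modulus. All positive powers of that number are cubic, while all positive powers of $r^t$ have degree $s$.

Fix $M(Q)\asymp M_1$ and $M(F_2)\asymp M_2$, where $M_1M_2\ll M$. Since $Q$ determines $r$, Proposition~\ref{fixed} leaves
\begin{equation}\label{first}
O(M_1^sM_2^\be)
\end{equation}
choices for $F$. As $r^2=\al\bar\al$, the Weil height of $r$ is at most that of any dominant root $\al$. Hence $M(Q)^{1/ts}\le M(F)^{1/d}$, and \eqref{first} is $O(M^{\max(\be,b_0)})$ with
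$$
b_0=(ts^2+\be d_2)/d.
$$
Summing over dyadic $M_1,M_2$ costs only a factor $M^\eps$, so it suffices to show that $b_0<\theta$. We do this in the first three cases below, and argue differently in the fourth.

\emph{Case 1: $t\ge3$.} The number $b_0$ is a weighted mean of $s$ and $\be$. So we need $s\le\theta$, with strict inequality if $F_2=1$. By \eqref{theta}, $\theta-s$ has the same sign as
$$
\Delta=w+\tfrac12(m-s)(m-s+1)-ks.
$$
If $s=2$, then $m\ge k$ by \eqref{three}. So $\Delta\ge(k^2-5k+2)/2>0$ for $k\ge5$.

Let $s\ge3$, and write $k=2j+1$. Then
$$
m-s=(t-1)(s-1)-1+m_2\ge2s+j-4,
$$
and therefore
$$
\Delta\ge2(s-2)^2+\big(w-8+\tfrac12(j-3)(j-4)\big).
$$
The last bracket equals $-2$ for $k=3,5$ and is at least $-1$ for $k\ge7$. So $\Delta\ge0$, and $\Delta>0$ unless $s=3$ and $k\le5$. If $s=3$, $k=5$ and $F_2=1$, then $m=10$ and again $\Delta>0$.

This leaves $k=3$ and $s\in\{2,3\}$. Then $F=Q(X^3)$, $d\in\{6,9\}$, and there are $O(M^{d/3})$ choices.

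\emph{Case 2: $t=1$ and $m_2<k_2$.} Here $s=3$ and $m=m_2+2$. If $k=3$, then $d=6$, $\be=7/10$ and $b_0<2=d/3$. For $k\ge5$, \eqref{low1} and \eqref{amgm} give
\begin{align*}
d(\theta-b_0)&\ge w+2m_2-6-k_2/2-k_2^2/30\\
&\ge w+k_2/2-6-k_2^2/30.
\end{align*}
For $k=5$ the last expression equals $7/15$. For $k\ge7$ it exceeds $k-13/2>0$.

\emph{Case 3: $t=1$, $m_2\ge k_2$ and $s\le3k_2/2$.} Here $m=m_2+s-1$, $\be d_2\le2m_2^2/5+m_2$ and $m_2\ge2s/3$. By \eqref{low1},
\begin{align*}
d(\theta-b_0)&\ge w-\Big(\frac{s(s+1)}2-(s-1)m_2\Big)-\Big(\frac{m_2}2-\frac{m_2^2}{10}\Big)\\
&\ge3-\frac{s(7-s)}6-\frac58>0.
\end{align*}

\emph{Case 4: $t=1$, $m_2\ge k_2$ and $s\ge3k_2/2+1$.} Since $k_2$ is even, this is the only case left. The factor $F_2$ determines $Q$ up to two choices. So, by \eqref{trivial}, the number of $F$ is also $O(M_2^{m_2+(k_2+1)/2})$. Take the geometric mean of this bound and \eqref{first}. As $\be\le k_2/2$, we obtain $O(M^b)$ with
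$$
2b=\max\{s,\ m_2+k_2+1/2\}.
$$
By \eqref{low2}, $2\theta\ge m_2+s-k_2/2>2b$.

Finally, $\theta(6,3)=8/5$ and $\theta(9,3)=3$. So $b=d/3$ covers every case for the two exceptional pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for odd $k$]
By Proposition~\ref{odd} and \eqref{crit}, only $k=3$ and $d\in\{6,9\}$ need attention. These pure parts contribute $O(S_3(d,n-d))$ polynomials.

For $n\ge9$, \eqref{convex} bounds this by
$$
S_3(3,n-3)+S_3(n,0)\ll E_{n,3}(H)+H^{n/3},
$$
and $n/3\le(n-3)/2\le\theta(n,3)$ by \eqref{low2}. For $n=6,7,8$, the sum $S_3(6,n-6)$ has order $H^2$, $H^2$, $H^2\log H$, respectively. This suffices, since $\theta(6,3)=8/5$, $\theta(7,3)=2$ and $\theta(8,3)=5/2$. The polynomials $Q(X^3)$, with $Q$ quadratic and having one dominant root, show that $D_6(3,H)\gg H^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for even $k$]
We may assume that $n\ge150$ and $k\le2n/3$. Write $\theta=\theta(n,k)$.

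If $k=4$, the nine largest $i$ in \eqref{theta} give $\theta\ge(9n-66)/13>(n-1)/2$. So Theorem~\ref{four} applies.

Let $k\ge6$. We shall derive from \eqref{general} an admissible exponent $b=b(d)$ that is affine in $d$. The right-hand side of \eqref{crit} is concave in $d$. It therefore suffices to check \eqref{crit} at the two ends of an interval containing $[3k/2,n]$. At $d=n$ we use the following consequence of \eqref{theta} and $w_k>k^2/8$: if $0\le b\le n-k$, then
\begin{equation}\label{suff}
kb\le\frac{k^2}8+\frac{(n-k-b)^2}2\quad\Longrightarrow\quad b<\theta.
\end{equation}

Suppose first that $k\ge3n/10$. Take
$$
b=4d/k+(d-k)/5+1/2.
$$
At $d=k$, condition \eqref{crit} reads $9k/2<w_k$, which holds because $k\ge45$. For $d=n$, put $x=k/n\in[3/10,2/3]$. By convexity, $4/x+1/2\le20(1-x)$ on this interval. Hence
$$
b\le(n-k)(1/5+20/n)\le(n-k)/3.
$$
The number $(n-k)/3$ satisfies the hypothesis of \eqref{suff}, by the inequality of arithmetic and geometric means. So $b<\theta$.

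Now suppose that $6\le k<3n/10$. Take
$$
b=4d/(k+2)+k/2.
$$
For $d=n$, the function $n-k-b$ is concave in $k$. Its values at $k=6$ and $k=n/3$ show that it is at least $n/2-12$. Also,
$$
kb-k^2/8<4n+n^2/24\le(n/2-12)^2/2.
$$
So \eqref{suff} applies.

For the end $d=3k/2$, we claim that $y_n\ge k+12$. By \eqref{theta}, this is equivalent to
$$
k(n-2k-12)\ge w_k+(k+12)(k+13)/2.
$$
Since $w_k/k\le k/8+3/4$, it is enough that $n\ge21k/8+101/4+78/k$. The right-hand side is convex in $k$. It equals $54$ at $k=6$, and it is at most $63n/80+27\le n$ at $k=3n/10$. This proves the claim. Hence, at $d=3k/2$, the right-hand side of \eqref{crit} is at least
$$
\frac k2\Big(y_n-\frac k4\Big)\ge\frac{3k^2}8+6k>kb-w_k.
$$
This completes the proof.
\end{proof}

\section{Some small degrees}\label{small}

The table lists the exponent of $H$ in the order of $D_n(k,H)$, as given by Theorems~\ref{main} and \ref{four}. An asterisk marks an extra factor $\log H$. The entries with $n\le4$ agree with \cite{DS-sev}.
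$$
\renewcommand\arraystretch{1.2}
\begin{array}{c|cccccccc}
n&3&4&5&6&7&8&9&10\\\hline
k=3&1&1^*&5/4&2&2^*&5/2&3^*&25/7\\
k=4&&3/2&3/2&5/2&5/2&7/2&7/2&9/2\\
k=5&&&1&1^*&7/6&10/7&7/4&17/8
\end{array}
$$
For comparison, the earlier bounds for $D_{10}(3,H)$ were $H^3$ and $H^8$.

For even $k\ge6$ and $3k/2\le n<150$ we have not proved matching bounds, and some restriction in Theorem~\ref{main} is necessary. Indeed, multiply $Q(X^{k/2})$ by a power of $X$, where $Q$ has degree $\lfloor2n/k\rfloor$ and two dominant roots. Together with \eqref{k2} and Theorem~\ref{circ}, this gives
$$
D_n(k,H)\gg E_{n,k}(H)+H^{\lfloor2n/k\rfloor-1/2}
$$
for all even $k\ge4$ and all $n\ge k$. For $(n,k)=(9,6)$, the two exponents are $7/4$ and $5/2$. We expect this lower bound to be sharp for the remaining pairs as well.

\begin{thebibliography}{99}

\bibitem{Boyd} D. W. Boyd, \emph{Irreducible polynomials with many roots of maximal modulus}, Acta Arith. \textbf{68} (1994), 85--88.

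\bibitem{DH} S. A. DiPippo and E. W. Howe, \emph{Real polynomials with all roots on the unit circle and abelian varieties over finite fields}, J. Number Theory \textbf{73} (1998), 426--450.

\bibitem{DS-dom} A. Dubickas and M. Sha, \emph{Counting and testing dominant polynomials}, Exp. Math. \textbf{24} (2015), 312--325.

\bibitem{DS-deg} A. Dubickas and M. Sha, \emph{Counting degenerate polynomials of fixed degree and bounded height}, Monatsh. Math. \textbf{177} (2015), 517--537; arXiv:1402.5430.

\bibitem{DS-pos} A. Dubickas and M. Sha, \emph{Positive density of integer polynomials with some prescribed properties}, J. Number Theory \textbf{159} (2016), 27--44; arXiv:1504.05144.

\bibitem{DS-sev} A. Dubickas and M. Sha, \emph{Counting integer polynomials with several roots of maximal modulus}, Acta Arith. \textbf{219} (2025), 275--295; arXiv:2409.08625.

\bibitem{DSm} A. Dubickas and C. J. Smyth, \emph{On the Remak height, the Mahler measure and conjugate sets of algebraic numbers lying on two circles}, Proc. Edinb. Math. Soc. \textbf{44} (2001), 1--17.

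\bibitem{Fer} R. Ferguson, \emph{Irreducible polynomials with many roots of equal modulus}, Acta Arith. \textbf{78} (1997), 221--225.

\bibitem{MST} M. Mignotte, T. N. Shorey and R. Tijdeman, \emph{The distance between terms of an algebraic recurrence sequence}, J. Reine Angew. Math. \textbf{349} (1984), 63--76.

\bibitem{Rob} R. M. Robinson, \emph{Conjugate algebraic integers on a circle}, Math. Z. \textbf{110} (1969), 41--51.

\bibitem{Smyth} C. J. Smyth, \emph{Conjugate algebraic numbers on conics}, Acta Arith. \textbf{40} (1982), 333--346.

\bibitem{Ver} N. K. Vereshchagin, \emph{Occurrence of zero in a linear recursive sequence}, Mat. Zametki \textbf{38} (1985), 177--189.

\bibitem{vdW} B. L. van der Waerden, \emph{Die Seltenheit der reduziblen Gleichungen und der Gleichungen mit Affekt}, Monatsh. Math. Phys. \textbf{43} (1936), 133--147.

\end{thebibliography}

\end{document}
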